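\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amscd,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\H{\mathbb{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cG{\mathcal{G}}
\def\tF{\widetilde{F}}
\def\Zh{\widehat{\Z}}
\def\Qb{\overline{\Q}}
\def\SF{\mathrm{SF}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\supp}{supp}

\title{A direct proof of the categoricity\\ of the two sorted $j$-function}
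\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove Harris's theorem that the $\cL_{\omega_1,\omega}$ theory of the two sorted $j$-function has exactly one model in each infinite cardinality. The isomorphism is built by a single transfinite induction in a Galois group, without quantifier elimination or quasiminimal excellence. The main tool is that the commutators of two open subgroups of $\SL_2(\Zh)$ topologically generate an open subgroup.
\end{abstract}

\section{Introduction}

Categoricity theorems for covering maps usually have two halves. Arithmetic controls the countable models, and an abstract theory of excellence carries the result to large cardinalities. This note shows that, for the $j$-function, a few lines of Galois theory can replace the second half, and that the same argument shortens the first.

Let $G=\GL_2^+(\Q)/\Q^\times$, acting on the upper half plane $\H$, and let $\Gamma=\PSL_2(\Z)\subset G$. The language $\cL$ has a sort $H$ with a unary function for each $g\in G$, a sort $F$ with the ring operations, and a function $j:H\to F$. Write $\Th(j)$ for the first order theory of
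$$\C_j=\langle\langle\H,G\rangle,\langle\C,+,\cdot,0,1\rangle,j\rangle,$$
and $\SF$ for the standard fibres axiom
$$\forall x\,\forall y\ \Big(j(x)=j(y)\to\bigvee_{\gamma\in\Gamma}x=\gamma y\Big).$$

\begin{thm}[Harris \cite{H}]\label{main}
In every infinite cardinality, $\Th(j)+\SF+(\trdeg F\geq\aleph_0)$ has exactly one model up to isomorphism.
\end{thm}

Uniqueness asks for a $G$-equivariant bijection $\varphi$ and a field isomorphism $\sigma$ forming a commutative square
$$\begin{CD}
H @>\varphi>> H'\\
@VjVV @VVj'V\\
F @>\sigma>> F'.
\end{CD}$$
We construct these whenever $F$ and $F'$ have the same transcendence degree, finite or infinite, and $\sigma$ can be prescribed on a transcendence basis.

Harris's proof, and its extensions in \cite{H2,DH,E}, establish quantifier elimination and then use open image theorems for arbitrary finite tuples of points, over finitely generated fields and over algebraically closed ones. This verifies the hypotheses of the categoricity theorem for quasiminimal classes in \cite{BHHKK}. The subject is surveyed in \cite{BV}, and the recent treatment of non-arithmetic groups in \cite{BN} also rests on \cite{BHHKK}.

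Here the only model theoretic tool is the downward L\"owenheim--Skolem theorem. Besides the classical theory of elliptic curves and modular functions, we quote the open image theorems of Serre and Faltings for one or two curves over a number field (Fact \ref{facts}). Some such input is unavoidable, since categoricity implies a projective form of these theorems \cite[\S7]{H}.

Several ingredients are borrowed. The curves $Z_A$, the axioms of \S\ref{secax}, and the use of an open image to extend a map over one more Hecke orbit come from \cite{H,DH}. Commutators were used by Ribet \cite[\S3]{R} to pass from pairs of representations to tuples, and by Harris to deal with special points. Independent systems of algebraically closed fields come from the work of Shelah and Zilber; for covers of commutative groups they are treated algebraically in \cite{BZ} and by stability theory in \cite{BHP}. The new step is to apply the commutator argument to such a system (Proposition \ref{key}), which makes the induction of \S\ref{seciso} possible.

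\subsection{Strategy}

We identify $F$ with $F'$ and look for $\sigma$ in the compact group of automorphisms fixing the special values of $j$ and a transcendence basis $B$. The Hecke orbits are treated one at a time. We can match the orbit of $x$ provided that, over the field generated by the earlier orbits, Galois still acts on the Tate module of $x$ through a group containing an open subgroup of $\SL_2(\Zh)$. We call fields with this property $x$-small.

The difficulty is that there may be uncountably many earlier orbits. We therefore list the orbits according to the finite subset of $B$ on which they depend. Then everything before $x$ lies in a compositum of \emph{finitely many} $x$-small fields, all Galois over a common base. Such a compositum is $x$-small, because the intersection of two normal subgroups contains their commutators.

\subsection{Notation}

\begin{itemize}
\item $S\subset\H$ is the set of imaginary quadratic points. These are the points fixed by some $g\neq1$ in $G$, and no such $g$ fixes two points. We put $k=\Q(j(S))$.
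\item $F$ is an algebraically closed field containing $k$, and $\Qb\subseteq F$. An element of $F$ is \emph{special} if it lies in $j(S)$, that is, if it is the invariant of a curve with complex multiplication. Special elements are algebraic integers, and $k/\Q$ is Galois.
\item $\Phi_N$ is the $N$th modular polynomial. The \emph{Hecke orbit} $O(x)$ of $x\in F$ is the set of roots of all the $\Phi_N(x,Y)$. Its elements are the invariants of the curves isogenous to one with invariant $x$, and we call them \emph{isogenous} to $x$. Hecke orbits partition $F$, and $j(S)$ is a union of them.
\item For non-special $x$, the elliptic curve $E_x$ is
$$v^2+uv=u^3-\frac{36u+1}{x-1728}.$$
It has invariant $x$ and discriminant $x^2/(x-1728)^3$. Its adelic Tate module is $T_x\cong\Zh^2$, its torsion is $\Tor E_x=T_x\otimes\Q/\Z$, and $\rho_x:\Aut(F/\Q(x))\to\GL(T_x)$ is the Galois representation.
\item $U(m)$ is the group of elements of $\SL_2(\Zh)$, or of $\SL(T_x)$, congruent to $1$ modulo $m$.
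\item $A$ always denotes a finite subset of $G$ containing $1$, and $j_A(\tau)=(j(g\tau))_{g\in A}$.
\end{itemize}

\section{Geometry and arithmetic}

This section contains no model theory. Only Lemmas \ref{curves} and \ref{fibre} and Proposition \ref{key} are needed afterwards. For classical background see \cite{L}.

\subsection{The curves $Z_A$}

\begin{lem}\label{curves}
The set $j_A(\H)$ is the set of complex points of a closed curve $Z_A\subseteq\A^A$ defined over $k$.
\end{lem}

\begin{proof}
The group $\Gamma_A=\bigcap_{g\in A}g^{-1}\Gamma g$ is a congruence subgroup of $\Gamma$. So $\Gamma_A\backslash\H$ is an irreducible affine curve, finite over the $j$-line, on which each $j\circ g$ with $g\in A$ is regular. As $1\in A$, the morphism $j_A$ from this curve to $\A^A$ is finite, and its image is a closed irreducible curve. The image contains the infinite set $j_A(S)$ of $k$-points. This set is Zariski dense in it, so it is defined over $k$.
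\end{proof}

Define
$$\tF=\{\xi:G\to F \mid \xi|_A\in Z_A(F)\text{ for all }A\},\qquad \tF_x=\{\xi\in\tF\mid\xi(1)=x\}.$$
We give $F$ the discrete topology and $F^G$ the product topology, so these sets are closed. By Lemma \ref{curves}, $\Aut(F/k)$ acts on $\tF$ by composition. The coordinates of any point of $Z_A(F)$ are isogenous to each other, since the relevant modular equations hold on $Z_A(\C)$. In particular each $\xi\in\tF_x$ takes its values in $O(x)$.

\subsection{The action of Galois on $\tF$}

Let $x$ be non-special. As $\End E_x=\Z$, the map $C\mapsto j(E_x/C)$ is a bijection from the finite cyclic subgroups of $E_x$ to $O(x)$. Through it $\GL(T_x)$ acts on $O(x)$ with open stabilisers, and hence acts continuously on the functions $G\to O(x)$. Since $\sigma(j(E_x/C))=j(E_x/\sigma C)$, we have
\begin{equation}\label{galois}
\sigma(y)=\rho_x(\sigma)\,y\qquad\text{for }y\in O(x)\text{ and }\sigma\in\Aut(F/\Q(x)).
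\end{equation}

\begin{lem}\label{fibre}
Let $x$ be non-special and $\xi\in\tF_x$. Then $\xi(G)=O(x)$. For each open subgroup $U$ of $\SL(T_x)$ there is an $A$ such that every $\eta\in\tF$ with $\eta|_A=\xi|_A$ lies in $U\xi$.
\end{lem}

\begin{proof}
The statement concerns only the algebraic closure of $k(x)$, which embeds in $\C$ over $k$. So assume $F=\C$ and $x=j(\tau)$, and identify $E_x$ with $\C/\Lambda$, where $\Lambda=\Z\tau+\Z$. Put $\xi_\tau(g)=j(g\tau)$.

For a matrix $g\in\GL_2^+(\Q)$, the entries of the column $g\binom{\tau}{1}$ span a lattice with invariant $j(g\tau)$. A unique rational multiple of this lattice contains $\Lambda$ with cyclic quotient $C_g$, and then $\xi_\tau(g)=j(E_x/C_g)$. Every finite cyclic subgroup occurs, so $\xi_\tau(G)=O(x)$.

For $\gamma\in\SL_2(\Z)$, let $u_\gamma\in\SL(\Lambda)$ send the basis $\binom{\tau}{1}$ to $\gamma\binom{\tau}{1}$. Then $C_{g\gamma}=u_\gamma C_g$, so $\xi_{\gamma\tau}=u_\gamma\xi_\tau$. By the definition of $Z_A$, each element of $\tF_x$ agrees on any given $A$ with some $\xi_{\gamma\tau}$. Thus $\tF_x$ is the closure of $\SL(\Lambda)\xi_\tau$. As $\SL(\Lambda)$ is dense in the compact group $\SL(T_x)$, we obtain
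$$\tF_x=\SL(T_x)\,\xi_\tau.$$
This gives the first claim. It also shows that $\tF_x$ is a finite union of $U$-orbits. These are compact and disjoint, so each is open in $\tF_x$, which is the second claim.
\end{proof}

\subsection{Galois representations on Tate modules}

Let $x$ be non-special. For a subfield $L\subseteq F$ put
$$I_x(L)=\rho_x\big(\Aut(F/L(x))\big).$$
Automorphisms of subfields extend to $F$, so this is the Galois group of $L(x,\Tor E_x)$ over $L(x)$. In particular it is closed in $\GL(T_x)$.

\begin{dfn}
The field $L$ is \emph{$x$-small} if $I_x(L)$ contains an open subgroup of $\SL(T_x)$.
\end{dfn}

Subfields of $x$-small fields are $x$-small. We quote the following results.

\begin{fact}\label{facts}
Let $x,y\in F$ be non-special.
\begin{enumerate}
\item[(1)] If $L\subset F$ is algebraically closed and $x\notin L$, then $I_x(L)=\SL(T_x)$.
\item[(2)] For $s\in S$, the extension $\Q(s,j(s))/\Q(s)$ is abelian.
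\item[(3)] If $x$ is algebraic, then $I_x(\Q)$ is open in $\GL(T_x)$.
\item[(4)] If $x,y$ are algebraic and not isogenous, then the image of $\Gal(\Qb/\Q(x,y))$ is open in $\{(u,u')\in\GL(T_x)\times\GL(T_y)\mid\det u=\det u'\}$.
\end{enumerate}
\end{fact}

Part (1) is the classical computation of the Galois group of the modular function field \cite[Ch.~6, \S3]{L}; that group does not depend on the algebraically closed field of constants. Part (2) belongs to the theory of complex multiplication \cite[Ch.~10]{L}. Parts (3) and (4) are Th\'eor\`emes 3 and 6 of \cite{S}. The latter assumes that the two systems of $\ell$-adic representations are not isomorphic over any finite extension, which follows from non-isogeny by \cite{F}.

The next lemma is well known (compare \cite[\S3]{R}).

\begin{lem}\label{comm}
If $U$ and $V$ are open subgroups of $\SL_2(\Zh)$, then the closed subgroup $W$ generated by the commutators $[u,v]=uvu^{-1}v^{-1}$, with $u\in U$ and $v\in V$, is open.
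\end{lem}

\begin{proof}
Write
$$u^+(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad u^-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad h(z)=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}.$$
Choose $m$ divisible by $6$ with $U(m)\subseteq U\cap V$. Let $z\in\Zh^\times$ have component $1+m$ at the primes dividing $m$, and $2$ at the others. Then $h(z)\in U(m)$, and $(z^2-1)m\Zh=n\Zh$ for some integer $n>0$. Since
$$[h(z)^{\pm1},u^\pm(a)]=u^\pm((z^2-1)a),$$
the group $W$ contains $u^\pm(n\Z_p)$ for every prime $p$. If $p\nmid n$, these generate $\SL_2(\Z_p)$. If $p\mid n$, use the identity
$$\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}=u^-(\gamma/\alpha)\,h(\alpha)\,u^+(\beta/\alpha),$$
valid in $\SL_2(\Z_p)$ when $\alpha$ is a unit. Applied to $u^+(a)u^-(n)$ with $a\in n\Z_p$, it gives $h(1+an)\in W$. Applied again, it shows that $W$ contains every element of $\SL_2(\Z_p)$ congruent to $1$ modulo $n^2$. As $W$ is closed, it contains $U(n^2)$.
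\end{proof}

\begin{lem}\label{small}
Let $L$ and $L'$ be subfields of $F$ containing $x$, with $L$ $x$-small.
\begin{enumerate}
\item[(a)] If $L'$ is a finitely generated or purely transcendental extension of $L$, then $L'$ is $x$-small.
\item[(b)] If $L'$ is an abelian extension of $L$, then $L'$ is $x$-small.
\item[(c)] If $L'$ is $x$-small, and $L$ and $L'$ are Galois over a common subfield, then $LL'$ is $x$-small.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $L'\cap L(\Tor E_x)$ is finite over $L$, so $I_x(L')$ is open in $I_x(L)$. In (b), the commutator of any two elements of $\Aut(F/L)$ fixes $L'$. In (c), any $\sigma\in\Aut(F/L)$ and $\sigma'\in\Aut(F/L')$ preserve both fields setwise, so $[\sigma,\sigma']$ fixes both pointwise. Thus (b) and (c) follow from Lemma \ref{comm}.
\end{proof}

\begin{lem}\label{cm}
The field $k$ is $x$-small for every non-special $x$.
\end{lem}

\begin{proof}
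If $x$ is transcendental, apply Fact \ref{facts}(1) to $\Qb\supseteq k$. Otherwise $\Q(x)$ is $x$-small by Fact \ref{facts}(3). Both steps of the tower $\Q(x)\subseteq\Q^{ab}(x)\subseteq k\Q^{ab}(x)$ are abelian, the second by Fact \ref{facts}(2). Apply Lemma \ref{small}(b) twice.
\end{proof}

\subsection{Pairs of curves}

We need Fact \ref{facts}(4) for transcendental invariants too, and obtain it by specialising. The following lemma is an instance of general results on specialising endomorphism rings \cite{N,M}, but it has a short direct proof.

\begin{lem}\label{spec}
Let $f\in\Q[X,Y]$ be irreducible, involve both variables, and divide no $\Phi_N$. Then $f$ has a zero $(a,b)\in\Qb^2$ with $a$ and $b$ non-special and not isogenous.
\end{lem}

\begin{proof}
Let $d=\deg f$. Neither $f(a,Y)$ nor $f(X,b)$ can vanish identically for algebraic $a,b$. So at any algebraic zero of $f$, each coordinate has at most $d$ conjugates over the field generated by the other.

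Fix a non-special rational number, say $1/2$, with curve $E$ and Tate module $T$. By Lemma \ref{cm} there is an $m$ such that every element of $U(m)\subseteq\SL(T)$ is induced by an automorphism over $k$. For each prime $\ell>dm$ choose a subgroup $C\subset E$ of order $\ell$, and put $a=j(E/C)$. These numbers are non-special and distinct. So for all large $\ell$ there is a $b$ with $f(a,b)=0$, and $(a,b)$ is not one of the finitely many common zeros of $f$ and $\prod_{n\leq dm}\Phi_n$. Fix such an $\ell$ and $b$.

The group $U(m)$ permutes the $\ell+1$ subgroups of order $\ell$ transitively. By (\ref{galois}), $a$ has more than $d$ conjugates over $k$. Hence $b\notin k$, and $b$ is non-special.

Suppose that $b$ is isogenous to $a$. Then $b=j(E/D)$ with $D$ cyclic, of order $N$ say. There are two cases.

If $C\not\subseteq D$, choose, prime by prime, a basis $e_1,e_2$ of $T$ with $D=\langle e_1/N\rangle$ and $C=\langle e_2/\ell\rangle$. The maps $(e_1,e_2)\mapsto(e_1,e_2+ime_1)$, for $i\in\Z$, lie in $U(m)$, fix $D$, and send $C$ to $\ell$ different subgroups. So $a$ has more than $d$ conjugates over $\Q(b)$, a contradiction.

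If $C\subseteq D$, choose a basis with $D=\langle e_1/N\rangle$. The maps $(e_1,e_2)\mapsto(e_1+i\ell me_2,e_2)$ lie in $U(m)$, fix $C$, and send $D$ to at least $N/(\ell m)$ different subgroups. So $N/\ell\leq dm$. But $D/C$ is cyclic of order $N/\ell$, so $\Phi_{N/\ell}(a,b)=0$, contrary to the choice of $\ell$.
\end{proof}

\begin{pro}\label{pair}
Let $x,y$ be non-special and not isogenous, and either both algebraic or both transcendental. Then $\Q(y,\Tor E_y)$ is $x$-small.
\end{pro}

\begin{proof}
In the algebraic case, the image in Fact \ref{facts}(4) contains $U(m)\times\{1\}$ for some $m$, as required. If $x$ is transcendental over $\Q(y)$, use Fact \ref{facts}(1).

In the remaining case $\Q[x,y]\cong\Q[X,Y]/(f)$ with $f$ as in Lemma \ref{spec}. Take a zero $(a,b)$ given by that lemma, and extend $(x,y)\mapsto(a,b)$ to a $\Qb$-valued place of the algebraic closure of $\Q(x,y)$. The residue field $\kappa$ of $\Q(x,y)$ is a number field, and the decomposition group maps onto $\Gal(\Qb/\kappa)$. Since $a,b\neq0,1728$, the curves $E_x,E_y$ have good reductions $E_a,E_b$. The residue characteristic is zero, so reduction gives isomorphisms $T_x\cong T_a$ and $T_y\cong T_b$ compatible with the decomposition group.

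Thus each automorphism of $\Qb$ over $\kappa(\Tor E_b)$ lifts to one fixing $x$, $y$ and $\Tor E_y$, which acts on $T_x$ as the original acts on $T_a$. The field $\kappa(\Tor E_b)$ is $a$-small by the algebraic case and Lemma \ref{small}(a), and the result follows.
\end{proof}

\subsection{Independent systems}

Fix a transcendence basis $B$ of $F$. For $t\in B$, let $F_{-t}$ be the algebraic closure of $\Q(B\setminus\{t\})$. The \emph{support} of $x\in F$ is
$$\supp(x)=\{t\in B\mid x\notin F_{-t}\}.$$
By the exchange property, this is the least $J\subseteq B$ such that $x$ is algebraic over $\Q(J)$. So supports are finite, they are constant on Hecke orbits, and only countably many elements have a given support.

\begin{pro}\label{key}
Let $x,y_1,\dots,y_r$ be non-special elements with the same support $J$, where $r\geq0$ and no $y_i$ is isogenous to $x$. Then the field generated by $k(B)$, the fields $F_{-t}$ for $t\in J$, and the orbits $O(y_1),\dots,O(y_r)$ is $x$-small.
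\end{pro}

\begin{proof}
Put $K=\Q(B,x,y_1,\dots,y_r)$, and let $L$ be one of the finitely many fields
$$k,\qquad F_{-t}\quad(t\in J),\qquad \Q(y_i,\Tor E_{y_i})\quad(1\leq i\leq r).$$
Then $L$ is $x$-small, by Lemma \ref{cm}, Fact \ref{facts}(1) and Proposition \ref{pair} respectively.

We pass from $L(x)$ to $LK$ by adjoining first the finite set $J\cup\{y_1,\dots,y_r\}$ and then $B\setminus J$. The second step is trivial if $L=F_{-t}$. Otherwise it is purely transcendental, since the first step stays algebraic over $\Q(J)$. So $LK$ is $x$-small by Lemma \ref{small}(a).

Each $L$ is Galois over a subfield of $K$, so each $LK$ is Galois over $K$. By Lemma \ref{small}(c) and induction, the compositum of the fields $LK$ is $x$-small. It contains $O(y_i)$ by (\ref{galois}), and so contains the field in the statement.
\end{proof}

\section{Axiomatisation}\label{secax}

\begin{dfn}
A \emph{cover} is an $\cL$-structure $\langle H,F,j\rangle$ in which $H$ is a $G$-set containing the $G$-set $S$, $F$ is an algebraically closed field containing $k$, the map $j$ has its usual values on $S$, and:
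\begin{enumerate}
\item[(C1)] $G$ acts freely on $H\setminus S$;
\item[(C2)] the fibres of $j$ are the $\Gamma$-orbits;
\item[(C3)] $j_A(H)=Z_A(F)$ for every $A$.
\end{enumerate}
\end{dfn}

By Lemma \ref{curves}, $\C_j$ is a cover.

\begin{lem}\label{models}
Every model of $\Th(j)+\SF$ is a cover, and so is every elementary substructure of a cover.
\end{lem}

\begin{proof}
In a cover each $s\in S$ is the unique fixed point of some $g\in G$. So all elements of $S$ and $k$ are definable without parameters, and a structure elementarily equivalent to a cover contains canonical copies of them. Apart from $\SF$, the requirements on a cover are first order statements with these parameters. For (C1), the statement for $g\neq1$ is that $g$ has no fixed point, or that its only fixed point is a specified element of $S$. Finally, $\SF$ is assumed in the first case and passes to substructures in the second.
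\end{proof}

For $\tau$ in a cover, write $\xi_\tau(g)=j(g\tau)$. By (C3), $j$ is surjective and $\xi_\tau\in\tF$. If $j(\tau)$ is non-special, then $j(G\tau)=O(j(\tau))$ by Lemma \ref{fibre}. With (C1) and (C2) this gives:
\begin{quote}
$(*)$\quad $H$ is the disjoint union of $S$ and one free $G$-orbit above each non-special Hecke orbit.
\end{quote}

\section{Constructing the isomorphism}\label{seciso}

\begin{thm}\label{iso}
Let $\langle H,F,j\rangle$ and $\langle H',F',j'\rangle$ be covers. Any bijection between transcendence bases of $F$ and $F'$ extends to an isomorphism of the covers.
\end{thm}

\begin{proof}
Extend the bijection to a field isomorphism over $k$. We may then assume that $F=F'$ and that the bijection is the identity on a basis $B$. Let $\cG=\Gal(F/k(B))$, a compact group.

Well-order the finite subsets of $B$ so that sets with fewer elements come first. List the non-special Hecke orbits as $(O_\alpha)$, ordering them first by support, and in order type at most $\omega$ within each support. Choose $\tau_\alpha\in H$ with $j(\tau_\alpha)\in O_\alpha$, and put $\xi_\alpha=\xi_{\tau_\alpha}$.

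We choose $\tau'_\alpha\in H'$ by induction so that, with $\xi'_\alpha(g)=j'(g\tau'_\alpha)$, each of the closed sets
$$P_\alpha=\{\sigma\in\cG\mid\sigma\xi_\beta=\xi'_\beta\text{ for all }\beta\leq\alpha\}$$
is non-empty. Suppose that this has been done below $\alpha$. The sets $P_\beta$ decrease, so by compactness some $\sigma\in\cG$ satisfies $\sigma\xi_\beta=\xi'_\beta$ for all $\beta<\alpha$.

Let $x=j(\tau_\alpha)$ and $J=\supp(x)$, and let $L$ be generated over $k(B)$ by the orbits $O_\beta$ with $\beta<\alpha$. Only finitely many of these have support $J$. The support of any other has at most $|J|$ elements and is not $J$, so it omits some $t\in J$, and that orbit lies in $F_{-t}$. By Proposition \ref{key}, $L$ is $x$-small.

By Lemma \ref{fibre} and (\ref{galois}), there is therefore an $A$ such that every element of $\tF$ agreeing with $\xi_\alpha$ on $A$ has the form $\nu\xi_\alpha$ with $\nu\in\Aut(F/L(x))$. Since $\sigma\xi_\alpha|_A\in Z_A(F)$, axiom (C3) provides $\tau'_\alpha\in H'$ with
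$$\xi'_\alpha|_A=\sigma\xi_\alpha|_A.$$
Now $\sigma^{-1}\xi'_\alpha\in\tF$ agrees with $\xi_\alpha$ on $A$, so it equals $\nu\xi_\alpha$ for some such $\nu$. As $\nu$ fixes $k(B)$ and all the earlier $\xi_\beta$, we have $\sigma\nu\in P_\alpha$. This completes the induction.

By compactness again, some $\sigma\in\cG$ lies in every $P_\alpha$. The sets $\sigma O_\alpha$ list the non-special Hecke orbits without repetition, and $j'(\tau'_\alpha)\in\sigma O_\alpha$. So by $(*)$ the rules
$$\varphi(s)=s\quad(s\in S),\qquad\varphi(g\tau_\alpha)=g\tau'_\alpha\quad(g\in G)$$
define a $G$-equivariant bijection $H\to H'$. We have $j'\varphi=\sigma j$ on $S$ because $\sigma$ fixes $k$, and on $G\tau_\alpha$ because $\sigma\xi_\alpha=\xi'_\alpha$.
\end{proof}

\section{Existence and completeness}

\begin{lem}\label{exist}
Every algebraically closed field $F\supseteq k$ is the field of a cover.
\end{lem}

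\begin{proof}
For each Hecke orbit $O\subset F$, choose an embedding $\iota_O:k(O)\to\C$ over $k$. Then $\iota_O(O)$ is a Hecke orbit in $\C$. Let $H_O$ be its preimage in $\H$, mapped onto $O$ by $\iota_O^{-1}\circ j$, and let $H$ be the disjoint union of the $G$-sets $H_O$.

The pieces above special orbits make up $S$, with the usual values of $j$. Axioms (C1) and (C2) hold because they hold in $\H$. A point of $Z_A(F)$ or of $j_A(H)$ has all its coordinates in a single $O$. Applying $\iota_O$ therefore reduces (C3) to Lemma \ref{curves}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda$ be an infinite cardinal. The fibres of $j$ in a cover are countable, so a cover of infinite transcendence degree has cardinality equal to that degree. Hence any two models of cardinality $\lambda$ are isomorphic, by Lemma \ref{models} and Theorem \ref{iso}.

For existence, Lemma \ref{exist} gives a cover $\cM$ of transcendence degree $\lambda$, and it satisfies $\SF$ by (C2). By the downward L\"owenheim--Skolem theorem, both $\cM$ and $\C_j$ have countable elementary substructures of infinite transcendence degree. These are covers by Lemma \ref{models}, and are isomorphic by Theorem \ref{iso}. Thus $\cM\models\Th(j)$.
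\end{proof}

\section{A final remark}

Proposition \ref{key} takes the place of excellence, and its proof depends on $\SL_2(\Zh)$ being far from abelian. For covers of the multiplicative group the corresponding Galois groups come from Kummer theory and are abelian, so their commutators carry no information. The shortcut used here is therefore not available in the settings of \cite{BZ,BHP}.

\begin{thebibliography}{99}

\bibitem{BN} J. Baldwin and J. Nagloo, \emph{Categoricity and non-arithmetic Fuchsian groups}, arXiv:2602.11432.

\bibitem{BV} J. Baldwin and A. Villaveces, \emph{Zilber's notion of logically perfect structure: universal covers}, Model Theory 3 (2024), 647--683.

\bibitem{BHHKK} M. Bays, B. Hart, T. Hyttinen, M. Kes\"al\"a and J. Kirby, \emph{Quasiminimal structures and excellence}, Bull. London Math. Soc. 46 (2014), 155--163.

\bibitem{BHP} M. Bays, B. Hart and A. Pillay, \emph{Universal covers of commutative finite Morley rank groups}, arXiv:1403.4883.

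\bibitem{BZ} M. Bays and B. Zilber, \emph{Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic}, Bull. London Math. Soc. 43 (2011), 689--702.

\bibitem{DH} C. Daw and A. Harris, \emph{Categoricity of modular and Shimura curves}, J. Inst. Math. Jussieu 16 (2017), 1075--1101.

\bibitem{E} S. Eterovi\'c, \emph{Categoricity of Shimura varieties}, arXiv:1803.06700.

\bibitem{F} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{H} A. Harris, \emph{Categoricity of the two sorted $j$-function}, arXiv:1304.4787.

\bibitem{H2} A. Harris, \emph{Categoricity and covering spaces}, arXiv:1412.3484.

\bibitem{L} S. Lang, \emph{Elliptic functions}, second edition, Graduate Texts in Mathematics 112, Springer, 1987.

\bibitem{M} D. Masser, \emph{Specializations of endomorphism rings of abelian varieties}, Bull. Soc. Math. France 124 (1996), 457--476.

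\bibitem{N} R. Noot, \emph{Abelian varieties---Galois representation and properties of ordinary reduction}, Compositio Math. 97 (1995), 161--171.

\bibitem{R} K. Ribet, \emph{On $\ell$-adic representations attached to modular forms}, Invent. Math. 28 (1975), 245--275.

\bibitem{S} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\end{thebibliography}

\end{document}
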